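\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,geometry,hyperref}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem*{thmA}{Theorem A}
\theoremstyle{definition}
\newtheorem*{notation}{Notation}
\newtheorem{step}{Step}
\newtheorem{claim}{Claim}
\newcommand{\R}{\mathbb{R}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\Pb}{\bar P}
\newcommand{\loc}{\mathrm{loc}}
\DeclareMathOperator{\dive}{div}
\DeclareMathOperator{\tr}{tr}

\title{Superlinear Dirichlet problems with an arbitrary positive Ambrosetti--Rabinowitz exponent}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent For autonomous, superlinear and subcritical Dirichlet problems on smooth bounded domains, we show that the exponent $\theta>2$ in the Ambrosetti--Rabinowitz condition can be replaced by any $\theta>0$. Every nontrivial finite-dimensional min-max level is then critical, and odd nonlinearities give infinitely many solutions. In particular, for nondecreasing nonlinearities the growth assumptions alone suffice. The proof is a blow-up analysis of sign-changing solutions with bounded Morse index.
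\end{abstract}

\section{Introduction}

Let $\Omega\subset\R^N$, $N\geq2$, be a smooth, bounded and connected open set. This paper concerns the problem
\begin{equation}\label{eq}
-\Delta u=f(u)\quad\text{in }\Omega,\qquad u=0\quad\text{on }\partial\Omega,
\end{equation}
where $f\in C(\R)$ is superlinear and subcritical. With $F(t):=\int_0^tf$, this means
\begin{equation}\label{growth}
\frac{F(t)}{t^2}\to+\infty\quad\text{and}\quad\frac{f(t)}{|t|^{q-1}}\to0\qquad\text{as }|t|\to\infty .
\end{equation}
Here $q=\frac{2N}{N-2}$ if $N\geq3$, and $q>2$ is arbitrary if $N=2$. The weak solutions of \eqref{eq} are the critical points of
\[
J(u)=\frac12\int_\Omega|\nabla u|^2-\int_\Omega F(u),\qquad u\in H:=H^1_0(\Omega).
\]

Problem \eqref{eq} is the model for which Ambrosetti and Rabinowitz \cite{AR} devised the mountain pass theorem and its symmetric version; the latter yields infinitely many solutions when $f$ is odd. To bound Palais--Smale sequences they assumed that, for some $t_0>0$,
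\begin{equation}\label{AR}
tf(t)\geq\theta F(t)>0\qquad\text{for }|t|\geq t_0,
\end{equation}
with an exponent $\theta>2$. The min-max geometry needs no such inequality, and it is a long-standing problem to decide how much of it the conclusions need.

Many substitutes have been proposed. Among them are the nonquadraticity condition of \cite{CM}, the quasi-monotonicity of $tf-2F$ from \cite{Je} and the monotonicity of $f(t)/|t|$; see \cite{Zou,LW,SchZ,MS,Liu,Ha}. These works allow $f$ to depend on $x$. However, all the conditions of this kind that we know for general domains imply $tf-2F\geq-C(1+t^2)$, hence
\begin{equation}\label{two}
\liminf_{|t|\to\infty}\frac{tf(t)}{F(t)}\geq2 .
\end{equation}
The recent preprint \cite{LL}, which addresses the removal of oddness, keeps the classical condition. Without \eqref{two}, Struwe's monotonicity trick \cite{St,Je,Zou,SchZ} gives solutions of $-\Delta u=\lambda f(u)$ only for almost every $\lambda$. For positive solutions one may also use $L^1$ bounds and moving planes, as in \cite{FLN}, but neither is available for solutions that change sign.

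We prove that every positive exponent is enough.

\begin{thm}\label{thmodd}
Let $f\in C(\R)$ be odd and satisfy \eqref{growth}, and \eqref{AR} for some $\theta>0$. Then \eqref{eq} has a sequence of solutions $(u_j)_j$ with $J(u_j)\to+\infty$.
\end{thm}

Given \eqref{growth}, condition \eqref{AR} holds with some $\theta>0$ whenever \eqref{two} does. It also holds for every $f$ which is nondecreasing near $\pm\infty$, since then $F\leq tf+C$, and for every $f$ comparable to $|t|^{p-1}t$ at infinity. For instance, take $f(t)=|t|^{p-1}t(1+a\cos t)$ with $1<p<q-1$ and $0<a<1$. The lower limit in \eqref{two} is $(p+1)(1-a)$, which can be arbitrarily small.

Theorem \ref{thmodd} follows from a principle that requires no symmetry. Let $\emptyset\neq B\subset D\subset\R^k$ be compact sets and let $\gamma_0\in C(B;H)$. For a functional $I$ on $H$ put
\[
c(I):=\inf\Big\{\max_DI\circ\gamma\ \Big|\ \gamma\in C(D;H),\ \gamma=\gamma_0\text{ on }B\Big\}.
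\]

\begin{thm}\label{thmminmax}
Let $f\in C(\R)$ satisfy \eqref{growth}, and \eqref{AR} for some $\theta>0$. If $c(J)>\max_BJ\circ\gamma_0$, then $c(J)$ is a critical value of $J$.
\end{thm}

Thus the mountain pass and linking theorems \cite{Ra} apply to $J$ as if the Palais--Smale condition held.

\medskip

Our strategy comes from the work of Malizia \cite{Ma} on Liouville type functionals. There the monotonicity trick is replaced by the Morse index bound that a min-max scheme carries, and this bound is used to keep mass from spreading outside the concentration profiles. We shall need the index bound in the following form.

\begin{thmA}[\cite{FG}; see also \cite{LS}]
Let $I\in C^2(H)$ satisfy the Palais--Smale condition. Assume that $I''$ is bounded, H\"older continuous, and everywhere a compact perturbation of the identity. If $c(I)>\max_BI\circ\gamma_0$, then $I$ has a critical point at level $c(I)$ with Morse index at most $k$.
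\end{thmA}

We apply it to approximations $f_n\in C^1(\R)$ of $f$, with primitives $F_n$ and functionals $J_n$. For some positive $K,t_0,\theta$ independent of $n$, they will satisfy
\begin{equation}\label{unif}
\begin{gathered}
|f_n|\leq K\text{ on }[-t_0,t_0],\qquad tf_n(t)\geq\theta F_n(t)>0\text{ for }|t|\geq t_0,\\
\forall L>0\ \ \exists C_L,n_L:\quad F_n(t)\geq Lt^2-C_L\quad\text{for all }t\in\R,\ n\geq n_L.
\end{gathered}
\end{equation}
Most of the paper is devoted to the next result, in which no upper bound on the growth is imposed.

\begin{thm}\label{thmblow}
Assume \eqref{unif}. Let $u_n\in C^2(\overline\Omega)$ solve \eqref{eq} with $f_n$ in place of $f$, and have Morse index at most $k$. If $\int_\Omega|\nabla u_n|^2\to\infty$, then
\[
\frac{J_n(u_n)}{\int_\Omega|\nabla u_n|^2}\longrightarrow\frac1N .
\]
\end{thm}

The constant $1/N$ is what Pohozaev's identity gives when all the energy concentrates at finitely many points. Away from at most $k$ points the solutions are locally stable, and there we have to exclude two other behaviours.

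The first is a boundary layer. We rule it out by testing stability with the tangential and normal derivatives together.

The second is a diffuse energy carried by fast oscillations. We show that in the limit the wave fronts must be parallel hyperplanes, coaxial cylinders or concentric spheres. The boundary condition leaves only closed spheres. Every spherical shell is then unstable, and $k+1$ disjoint shells contradict the index bound, as the disjoint annuli in a neck do in \cite{Ma}.

\subsection*{Sign-changing versus positive solutions and an open question}

Morse index bounds have been a source of a priori estimates since \cite{BL,RTT}, where $f$ is asymptotic to a power and a limit equation is available. They have also served to remove an ``almost every'' for travelling waves \cite{BR,GLQW}.

Estimates that do not depend on $f$ were obtained in \cite{CFRS} for stable solutions, and applied to finite index in \cite{FZ}. The boundary estimates in \cite{CFRS,Er} concern $u\geq0$ and nonnegative nondecreasing $f$. In that setting superharmonicity prevents oscillations and the normal derivative has a sign. We have neither property.

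Several of our tools are borrowed. Inequality \eqref{SZ} is due to Sternberg and Zumbrun \cite{SZ}, the function $P$ below is the one in \cite{Mo}, and quotients of derivatives are used as in \cite{BCN}. Inequality \eqref{tang} is analogous to the stability of limit interfaces in \cite{To}, and Lemma \ref{average} is a weak form of Whitham averaging \cite{Wh}.

That lemma uses $\theta>0$ in an essential way, and we do not settle the remaining case.

\medskip
\noindent\textbf{Question:} does Theorem \ref{thmodd} hold under \eqref{growth} alone?
\medskip

Section \ref{secconc} contains the basic consequences of the index bound. Sections \ref{secbdry} and \ref{secdiff} treat the boundary and the diffuse energy, and Section \ref{secglobal} completes the proof of Theorem \ref{thmblow}. The existence theorems are deduced in Section \ref{secex}.

\begin{notation}
We write $\|u\|^2=\int_\Omega|\nabla u|^2$. Integrals are over $\Omega$ unless otherwise indicated. The letter $C$ and the symbol $O(\cdot)$ involve constants independent of $n$, and $o(1)$ refers to $n\to\infty$. A vector field is \emph{tangential} if it is smooth on $\overline\Omega$ and tangent to $\partial\Omega$. The distance from $\partial\Omega$ is $d$, and $\nu:=\nabla d$ near $\partial\Omega$.
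\end{notation}

\section{Concentration of instability}\label{secconc}

Until the end of Section \ref{secglobal}, $(u_n)_n$ is as in Theorem \ref{thmblow}. It suffices to prove the conclusion along a subsequence, so we extract subsequences freely. Set
\[
E_n:=\|u_n\|^2,\qquad v:=E_n^{-1/2}u_n,\qquad G(t):=\frac{F_n(E_n^{1/2}t)+Kt_0+1}{E_n},\qquad g:=G'.
\]
We omit the index $n$ from $v,G,g$ and from the objects built with them. We have $-\Delta v=g(v)$ and $\|v\|=1$. By \eqref{unif},
\begin{equation}\label{G}
G>0,\qquad tg(t)\geq\theta G(t)-C/E_n,\qquad G(t)\geq Lt^2-C_L/E_n\quad(n\geq n_L).
\end{equation}
Since $\int vg(v)=1$, it follows that
\begin{equation}\label{small}
\int G(v)\leq C,\qquad\int v^2\to0,\qquad\sup\{|t|:G(t)\leq p\}\to0\quad\forall p>0.
\end{equation}
Let $\nabla v\otimes\nabla v\rightharpoonup M$ and $G(v)\rightharpoonup\beta$ as measures on $\overline\Omega$. Then $\mu:=\tr M$ is a probability measure. Testing the equation with $v\varphi$, for smooth $\varphi\geq0$, gives $\mu\geq\theta\beta$.

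Let $Q(\xi):=\int|\nabla\xi|^2-g'(v)\xi^2$; this is the form $J_n''(u_n)$. We call $v$ \emph{stable} in an open set $U\subset\R^N$ if $Q\geq0$ on $H^1_0(U\cap\Omega)$.

\begin{lemma}\label{points}
There is a set $S\subset\overline\Omega$ of at most $k$ points such that each $x\in\overline\Omega\setminus S$ lies in a ball where $v$ is stable for all large $n$.
\end{lemma}

\begin{proof}
By a diagonal argument, in each ball with rational center and radius $v$ is either eventually stable or eventually unstable. Let $S$ consist of the points of $\overline\Omega$ lying in no ball of the first kind. If $S$ contained $k+1$ points, we would find $k+1$ functions with disjoint supports on which $Q<0$.
\end{proof}

We put $\Omega':=\Omega\setminus S$, which is connected.

Let $\Phi_\epsilon$ be a smooth family of diffeomorphisms of $\overline\Omega$ with $\Phi_0=\mathrm{id}$ and initial velocity $X$. The action of $v\circ\Phi_\epsilon^{-1}$ is
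\begin{equation}\label{inner}
\mathcal J(\epsilon)=\int\Big(\frac12|(D\Phi_\epsilon)^{-T}\nabla v|^2-G(v)\Big)\det D\Phi_\epsilon .
\end{equation}
Since $v\circ\Phi_\epsilon^{-1}=v-\epsilon X\cdot\nabla v+o(\epsilon)$ in $C^1$ and $v$ is critical, we have $\mathcal J'(0)=0$ and $\mathcal J''(0)=Q(X\cdot\nabla v)$. Taking the flow of a tangential field $X$, we get
\begin{equation}\label{stress}
\int\Big(\frac12|\nabla v|^2-G(v)\Big)\dive X-\nabla v\cdot DX\,\nabla v=0,\qquad|Q(X\cdot\nabla v)|\leq C_X .
\end{equation}

Next define
\[
w:=|\nabla v|,\quad\omega:=\frac{\nabla v}{w},\quad\A:=w|\nabla\omega|,\quad P:=\frac{w^2}2+G(v),\quad\sigma_{jl}:=v_j\nabla v_l-v_l\nabla v_j,
\]
where $v_j=\partial_jv$, and $\omega$, $\A$ are set to zero on $\{w=0\}$. The components of $\sigma_{jl}$ satisfy
\begin{equation}\label{curl}
\sigma^i_{jl}=\partial_l(v_iv_j)-\partial_j(v_iv_l),\qquad\sum_j\sigma^j_{jl}=\partial_lP .
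\end{equation}
Whenever $\nabla v=hz$, with $h$ a scalar function and $z$ a vector field,
\begin{equation}\label{hz}
\sigma_{jl}=h^2(z_j\nabla z_l-z_l\nabla z_j),\qquad\nabla P=h^2\big((z\cdot\nabla)z-z\dive z\big).
\end{equation}
In particular $|\sigma|^2:=\sum_{j<l}|\sigma_{jl}|^2=w^2\A^2$ and $|\nabla P|\leq Cw\A$.

For fixed $n$, a function $\eta$ on $\overline\Omega\cap\{w>0\}$ is called \emph{admissible} if it is locally Lipschitz, vanishes on $\partial\Omega$, and $|\eta|+w|\nabla\eta|$ is bounded. Integrals involving it are taken over $\{w>0\}$.

\begin{lemma}\label{basic}
Let $v$ be stable in $U$.
\begin{itemize}
\item[(i)] If $\xi=(\xi_1,\dots,\xi_m)$ has Lipschitz components in $H^1_0(U\cap\Omega)$, then
\[
\int|\nabla\xi|^2-|\nabla|\xi||^2\leq\sum_iQ(\xi_i).
\]
\item[(ii)] Every admissible $\eta$ satisfies $\int\sigma_{jl}\cdot\nabla\eta=0$. If moreover $\eta$ vanishes outside a compact subset of $U\cap\Omega$, then
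\begin{equation}\label{SZ}
\int\A^2\eta^2\leq\int w^2|\nabla\eta|^2 .
\end{equation}
\end{itemize}
\end{lemma}

\begin{proof}
Part (i) is the inequality $Q(|\xi|)\geq0$. Note that its integrand is nonnegative, and equals $|\xi|^2|\nabla(\xi/|\xi|)|^2$ where $\xi\neq0$.

Each $v_j$ is a weak solution of $-\Delta v_j=g'(v)v_j$. Hence $\dive\sigma_{jl}=0$, and $Q(v_j\eta)=\int v_j^2|\nabla\eta|^2$ for Lipschitz $\eta$ with compact support. Using (i) with $\xi=\eta\nabla v$, we obtain (ii) for Lipschitz $\eta$.

In general, replace $\eta$ by $\chi(w/\delta)\eta$, where $\chi$ is smooth, $\chi=0$ on $[0,1]$ and $\chi=1$ on $[2,\infty)$. For fixed $n$, the field $w\eta\nabla[\chi(w/\delta)]$ is bounded uniformly in $\delta$ and supported in $\{\delta\leq w\leq2\delta\}$. It therefore tends to zero in $L^2$ as $\delta\to0$, and (ii) follows.
\end{proof}

By \eqref{SZ}, $\A$ is bounded in $L^2_\loc(\Omega')$. Since $|\nabla\sqrt P|\leq C\A$, the function $\sqrt P$ is bounded in $H^1_\loc(\Omega')$. Thus $w^2$, $G(v)$ and $\sigma$ are bounded in $L^p_\loc(\Omega')$ for some $p>1$. In $\Omega'$ we may then identify $M,\mu,\beta$ with their densities and assume
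\begin{equation}\label{limits}
P\to\Pb=\frac\mu2+\beta\ \text{ a.e.},\qquad\sigma\rightharpoonup\bar\sigma\ \text{ in }L^p_\loc,\qquad\sqrt{\Pb}\in H^1_\loc,\qquad c_0\Pb\leq\mu\leq2\Pb,
\end{equation}
where $c_0=(\frac12+\frac1\theta)^{-1}$. Since $|\sigma|=w\A$, we have $\bar\sigma=0$ a.e. on $\{\Pb=0\}$. We set $\B:=\bar\sigma/\mu$ on $\{\Pb>0\}$ and $\B:=0$ elsewhere.

\section{Absence of boundary layers}\label{secbdry}

\begin{prop}\label{boundary}
We have $(\mu+\beta)(\partial\Omega\setminus S)=0$.
\end{prop}

\begin{proof}
Let $x_0\in\partial\Omega\setminus S$. Choose a small ball $U$ around $x_0$ in which $v$ is stable and $d$ is smooth. Take cutoffs $\eta,\tilde\eta\in C_c^\infty(U;[0,1])$ with $\eta=1$ near $x_0$ and $\tilde\eta=1$ near the support of $\eta$.

Let $\delta_n\to0^+$ be any sequence. Let $\chi_n$ be a smooth logarithmic cutoff, equal to $1$ on $[0,\delta_n^2]$ and to $0$ on $[\delta_n,\infty)$. Then $\eta_n:=\eta\chi_n(d)$ satisfies $d|\nabla\eta_n|\to0$ uniformly. Since $\delta_n$ may tend to zero arbitrarily slowly, it is enough to prove that $\int\eta_n^2P\to0$.

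Write $v_\nu=\nabla v\cdot\nu$, $\nabla'v=\nabla v-v_\nu\nu$ and $h=|\nabla'v|$. The field $X=d\eta_n^2\nu$ has $DX=\eta_n^2\,\nu\otimes\nu+o(1)$ uniformly. So \eqref{stress} and $\int\dive(PX)=0$ give
\begin{equation}\label{twoid}
\int\eta_n^2P=\int\eta_n^2h^2+o(1),\qquad\int\eta_n^2\,d\,\partial_\nu P=-\int\eta_n^2P+o(1).
\end{equation}
Our goal is therefore to show that $\int\eta_n^2h^2\to0$.

On $\mathcal U:=\{h>0\}\cap\{\eta>0\}$ define
\[
\tau:=\frac{\nabla'v}h,\qquad s:=\frac{v_\nu}h,\qquad z:=\tau+s\nu,
\]
so that $\nabla v=hz$ and $|z|^2=1+s^2$. Fix $L>4$ and let $\mathcal D:=\mathcal U\cap\{|s|\leq L\}$. We write $a\simeq a'$ if $\int_{\mathcal D}\eta_n^2h^2|a-a'|^2\to0$.

\begin{claim}
We have $\int\eta_n^2G(v)\to0$, $d\nabla\tau\simeq0$ and $d\nabla s\simeq-z$.
\end{claim}

The components of $\tilde\eta\nabla'v$ have the form $X\cdot\nabla v$ for fixed tangential fields $X$. By \eqref{stress} and Lemma \ref{basic}(i),
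\begin{equation}\label{tau}
\int_{\mathcal U}h^2|\nabla\tau|^2\leq C,
\end{equation}
and so $d\nabla\tau\simeq0$.

Now use \eqref{inner} with $\Phi_\epsilon=\mathrm{id}+\epsilon X$ and $X=d\eta_n\nu$. The integrand of $\mathcal J''(0)$ is quadratic in $DX$, with coefficients $O(P)$. Its value at the matrix $\eta_n\nu\otimes\nu$ is $\eta_n^2v_\nu^2$. Therefore
\[
Q(d\eta_nv_\nu)=\int\eta_n^2v_\nu^2+o(1).
\]
Apply Lemma \ref{basic}(i) to $\xi=(\tilde\eta\nabla'v,\ \delta_n^{-1/2}d\eta_nv_\nu)$. Put $y:=d\eta_ns$ and $W:=1+y^2/\delta_n$. On $\mathcal U$ we have $\xi=h(\tau,\delta_n^{-1/2}y)$, so the integrand there equals $h^2|\nabla\tau|^2+\delta_n^{-1}h^2|\nabla y|^2/W$. Multiplying by $\delta_n$, we find
\begin{equation}\label{picone}
\int_{\mathcal U}\frac{h^2|\nabla y|^2}W\leq\int\eta_n^2v_\nu^2+o(1).
\end{equation}

By \eqref{hz},
\[
\partial_\nu P=h^2\,\tau\cdot\nabla s-hv_\nu\dive\tau+O(w^2)\qquad\text{on }\mathcal U.
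\]
Almost everywhere on $\{h=0\}$ the fields $\nabla v$ and $v_\nu\nu$ have the same derivatives, so $\partial_\nu P=O(w^2)$ there. Using $\tau\cdot\nabla d=0$, \eqref{tau} and \eqref{twoid}, we get
\[
\int_{\mathcal U}\eta_nh^2\,\tau\cdot\nabla y=\int\eta_n^2\,d\,\partial_\nu P+o(1)=-\int\eta_n^2P+o(1).
\]
Moreover $h^2(W-1)\leq\delta_nv_\nu^2$. Expanding the square and using \eqref{picone},
\[
0\leq\int_{\mathcal U}\frac{h^2}W|\nabla y+W\eta_n\tau|^2\leq\int\eta_n^2(v_\nu^2-2P+h^2)+o(1)=-2\int\eta_n^2G(v)+o(1).
\]
Since $G>0$, all these integrals tend to zero. Uniformly on $\mathcal D$ we have $W\to1$ and $\nabla y=\eta_n(d\nabla s+s\nu)+o(1)$. Claim 1 follows.

\begin{claim}
We have $\int\eta_n^2h^2\to0$.
\end{claim}

Claim 1 gives $d\nabla z_j\simeq-\nu_jz$. Hence, by \eqref{hz},
\begin{equation}\label{asym}
\frac{d\,\sigma_{jl}}{h^2}\simeq(z_l\nu_j-z_j\nu_l)z,\qquad\frac{d\,\nabla P}{h^2}\simeq sz-|z|^2\nu .
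\end{equation}
The last vector is orthogonal to $z$. Let $b:=v/(d\sqrt{2P})$. Differentiation and Hardy's inequality give
\begin{equation}\label{hardy}
d\nabla b=\frac{hz}{\sqrt{2P}}-b\nu-\frac{bh^2}{2P}\,\frac{d\nabla P}{h^2},\qquad\int w^2b^2\leq\int\frac{v^2}{d^2}\leq C .
\end{equation}
For $\Lambda>1$, let $T$ be the truncation at the levels $\pm\Lambda$, with $T'=\mathbf 1_{(-\Lambda,\Lambda)}$. Let $\zeta$ be a smooth logarithmic cutoff with $\zeta(s)=1$ for $|s|\leq\sqrt L$, $\zeta(s)=0$ for $|s|\geq L$, and $\sqrt{1+s^2}\,|\zeta'(s)|\leq C/\log L$. Set
\[
\Psi(s,b):=\sqrt{1+s^2}\,\zeta(s)\,T(b).
\]
The functions $\tau_j\nu_l\eta_n^2d^2\Psi(s,b)$, extended by zero outside $\mathcal D$, are admissible. Indeed, $w$ and $h$ are comparable on $\mathcal D$, and $d\nabla b$ is bounded for fixed $n$. Lemma \ref{basic}(ii) yields
\[
0=\sum_{j,l}\int_{\mathcal D}h^2\,\frac{d\,\sigma_{jl}}{h^2}\cdot\frac1d\nabla\big(\tau_j\nu_l\eta_n^2d^2\Psi\big).
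\]

The terms in which the gradient falls on $\tau_j\nu_l\eta_n^2$ are $o(1)$, by Claim 1 and \eqref{asym}. The remaining terms contain the factor $2\Psi\nu+\Psi_s\,d\nabla s+\Psi_b\,d\nabla b$. In them we replace $d\sigma_{jl}/h^2$, $d\nabla s$ and $d\nabla P/h^2$ by their bounded equivalents; by the Cauchy--Schwarz inequality the error is $o(1)$. Since $\sum_{j,l}\tau_j\nu_l(z_l\nu_j-z_j\nu_l)=-1$, we obtain
\[
\int_{\mathcal D}\eta_n^2h^2\Big[2s\Psi-|z|^2\Psi_s+\Big(\frac{h|z|^2}{\sqrt{2P}}-bs\Big)\Psi_b\Big]\to0 .
\]
As $w=h|z|$, this reads
\[
\int_{\mathcal D}\eta_n^2w^2\Big[\zeta\,T'(b)\frac w{\sqrt{2P}}+\frac s{|z|}\zeta\,\big(T(b)-bT'(b)\big)-|z|\zeta'\,T(b)\Big]\to0 .
\]
We have $|T-bT'|\leq b^2/\Lambda$, $1-T'\leq b^2/\Lambda$ and $|T|\leq|b|$. Also $0\leq w^2-w^3/\sqrt{2P}\leq2G(v)$. By Claim 1 and \eqref{hardy},
\[
\limsup_n\int_{\mathcal D}\eta_n^2\zeta w^2\leq\frac C\Lambda+\frac C{\log L},
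\]
with $C$ independent of $\Lambda$ and $L$. Where $|s|>\sqrt L$ we have $h^2\leq w^2/L$. Letting $\Lambda,L\to\infty$ proves Claim 2, and with it the proposition.
\end{proof}

\section{Rigidity of the diffuse energy}\label{secdiff}

All limits in this section are local in $\Omega'$. Let $(\pi_x)_x$ be the Young measure generated by $\nabla v$, so that $M(x)=\int_{\R^N}\xi\otimes\xi\,d\pi_x(\xi)$. We first show that at each point the oscillations have a single direction.

\begin{lemma}\label{rankone}
There is a measurable field $\Pi$ of orthogonal projections of rank one such that $M=\mu\Pi$ and $w(\omega\otimes\omega-\Pi)\to0$ in $L^2_\loc$.
\end{lemma}

\begin{proof}
The rows $\omega_i\nabla v$ of the matrix $w\,\omega\otimes\omega$ are Lipschitz and bounded in $L^2$. Their curls are $O(\A)$, hence bounded in $L^2_\loc$. By the div-curl lemma \cite{Mu}, the $2\times2$ minors of this matrix converge in distributions to those of its weak limit $\int|\xi|^{-1}\xi\otimes\xi\,d\pi_x$. The minors vanish for every $n$, so the limit has rank at most one. Thus, for a.e. $x$, $\pi_x$ is supported on a line through the origin. Let $\Pi(x)$ be the projection on it. The conclusions follow because $w^2$ is locally equi-integrable.
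\end{proof}

The next lemma says that $\Pb$ determines the density $\mu$. It is proved in the Appendix.

\begin{lemma}\label{average}
There is a continuous function $m$ on $(0,\infty)$, with $c_0p\leq m(p)\leq2p$, such that $\mu=m(\Pb)$ a.e. on $\{\Pb>0\}$.
\end{lemma}

Write $\Pi^\perp=I-\Pi$. We now show that in the limit of \eqref{SZ} only the derivatives along the wave fronts are needed.

\begin{lemma}\label{fronts}
We have $\Pi\bar\sigma_{jl}=0$ and $\Pi^\perp\nabla\Pb=0$ a.e. Moreover, if $v$ is stable in an open set $U\subset\Omega'$ for infinitely many $n$, then
\begin{equation}\label{tang}
\int\mu|\B|^2\eta^2\leq\int\mu|\Pi^\perp\nabla\eta|^2
\end{equation}
for every $\eta\in H^1\cap L^\infty$ with compact support in $U$.
\end{lemma}

\begin{proof}
For small $\kappa>0$, let $\chi\in C_c^\infty([0,\infty);[0,1])$ satisfy $\chi=1$ on $[0,1/\kappa]$ and $p|\chi'(p)|\leq\kappa$. Let $\rho\in C^1(\R)$ be bounded with bounded derivative, and such that $0\leq\rho(y)\leq(2y)^{-1/2}$ for $y>0$, with equality for $y\geq\kappa$. Consider
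\[
\Theta:=\chi(P)\int_0^v\rho\big(P-G(t)\big)\,dt .
\]
Where $P$ lies in the support of $\chi$, the function $w$ is bounded and $v\to0$ uniformly, by \eqref{small}. Hence $\Theta\to0$ uniformly, and
\[
w\nabla\Theta=\chi(P)\,w^2\rho(w^2/2)\,\omega+o(1)\quad\text{in }L^2_\loc .
\]
The factor $\chi(P)w\rho(w^2/2)$ lies in $[0,1]$, and equals $1$ if $w^2\geq2\kappa$ and $P\leq1/\kappa$. Letting $\kappa\to0$ slowly with $n$, and using equi-integrability, we obtain $C^1$ functions $\Theta_n$ such that
\begin{equation}\label{saw}
\Theta_n\to0\ \text{ uniformly},\qquad w(\nabla\Theta_n-\omega)\to0\ \text{ in }L^2_\loc .
\end{equation}

For $\varphi\in C_c^\infty(\Omega')$ we have $\int\sigma_{jl}\cdot\nabla(\Theta_n\omega_i\varphi)=0$. Since $|\sigma|=w\A$ and $|\sigma||\nabla\omega|=\A^2$, \eqref{saw} gives $\int(\sigma_{jl}\cdot\omega)\omega_i\varphi\to0$. By Lemma \ref{rankone}, $\Pi\bar\sigma_{jl}=0$.

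By \eqref{hz}, contracting $\sigma_{jl}$ with $I-\omega\otimes\omega$ in both $j$ and $l$ gives zero. By Lemma \ref{rankone}, the same holds for $\bar\sigma_{jl}$ and $\Pi^\perp$. Now \eqref{curl} and $\Pi\bar\sigma_{jl}=0$ give $\partial_l\Pb=\sum_{i,j}\Pi^\perp_{ij}\bar\sigma^i_{jl}$. Hence $\Pi^\perp\nabla\Pb=0$.

Finally, let $\eta\in C_c^\infty(U)$ and $\eta_n:=\eta-\Theta_n\,\omega\cdot\nabla\eta$. By \eqref{saw}, $\eta_n\to\eta$ uniformly and $w\nabla\eta_n=w(I-\omega\otimes\omega)\nabla\eta+o(1)$ in $L^2$. Fix $\kappa$ and $\chi$ as above; then $w|\nabla[\chi(P)]|\leq C\kappa\A$. Apply \eqref{SZ} to $\chi(P)\eta_n$. Since $\A^2=|\sigma|^2/w^2$ is a convex function of $(\sigma,w^2)$, lower semicontinuity gives
\[
\|\chi(\Pb)\sqrt\mu\,\B\,\eta\|_{L^2}\leq\|\chi(\Pb)\sqrt\mu\,\Pi^\perp\nabla\eta\|_{L^2}+C\kappa\|\eta\|_{L^\infty}.
\]
Here $C$ depends only on a compact subset of $U$ containing the support of $\eta$. The weight $\chi(\Pb)\sqrt\mu$ is bounded. So mollification and Fatou's lemma extend the inequality to compactly supported $\eta\in H^1\cap L^\infty$. Letting $\kappa\to0$ proves \eqref{tang}.
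\end{proof}

By a \emph{model function of type $j$} we mean the following. For $j=0$, it is $r(x)=x\cdot e_0$ with $|e_0|=1$, and we put $\Sigma=\emptyset$. For $1\leq j\leq N-1$, it is the distance $r$ from an affine subspace $\Sigma$ of codimension $j+1$.

\begin{prop}\label{rigid}
Suppose that $\Pb\not\equiv0$. Then there is a model function $r$ such that, a.e. in $\Omega$, $\Pi=\nabla r\otimes\nabla r$ and $\Pb,\mu$ are positive continuous functions of $r$. If $j\geq1$, then $\Pb$ is strictly decreasing in $r$.
\end{prop}

We use two known facts.
\begin{itemize}
\item An $H^1$ map from a ball to $\mathbb{RP}^{N-1}$ has an $H^1$ lifting to $\mathbb S^{N-1}$ \cite{BC,BZ}.
\item Let $\psi$ be smooth with $\nabla\psi\neq0$, and let $|\nabla\psi|$ and $\Delta\psi$ be functions of $\psi$. Then $\psi$ is locally a function of a model function. This is the classification of isoparametric hypersurfaces in $\R^N$ \cite{Se}; see also \cite[Chapter 3]{CR}.
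\end{itemize}

\begin{proof}
Let $\alpha=0$ or $\alpha\geq1$, and let $\varphi$ be a cutoff supported in a ball of stability contained in $\Omega'$. Use \eqref{tang} with $\eta=\varphi\min\{\Pb+\delta,1/\delta\}^{(\alpha-1)/2}$. Since $\Pi^\perp\nabla\Pb=0$, letting $\delta\to0$ gives
\[
\int_{\{\Pb>0\}}\Pb^\alpha|\B|^2\varphi^2\leq C\int(1+\Pb)^\alpha|\nabla\varphi|^2 .
\]
By \eqref{curl}, $|\nabla\Pb|\leq C\Pb|\B|$. So for $\alpha\geq1$, $\Pb^\alpha\in L^1_\loc$ implies $\Pb^{\alpha/2}\in H^1_\loc$. Iterating with the Sobolev embedding, we find $\Pb\in L^p_\loc$ for every $p<\infty$.

The case $\alpha=0$ shows that $\B\in L^2_\loc$ and that $\nabla\log(\Pb+\delta)$ is bounded in $L^2_\loc$ as $\delta\to0$. Since $\Omega'$ is connected and $\Pb\not\equiv0$, Poincar\'e's inequality gives $\Pb>0$ a.e. and $\log\Pb\in H^1_\loc$.

By \eqref{curl}, $\partial_lM_{ij}-\partial_jM_{il}=\bar\sigma^i_{jl}$. Also $M_{ij}\partial_l\Pb=M_{il}\partial_j\Pb$, because $\nabla\Pb$ lies in the range of $\Pi$. For $\zeta\in C_c^1((0,\infty))$ we have $\zeta(\Pb)\in H^1_\loc\cap L^\infty$, while $M\in L^2_\loc$. The product rule therefore applies and gives
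\[
\partial_l\big(\zeta(\Pb)M_{ij}\big)-\partial_j\big(\zeta(\Pb)M_{il}\big)=\zeta(\Pb)\,\bar\sigma^i_{jl}.
\]
No derivative of $\zeta$ appears. So the identity extends to $\zeta\in C_c((0,\infty))$, and then to $\zeta=1/m$ by dominated convergence and Lemma \ref{average}. Set
\[
a:=\int_1^{\Pb}\frac{dp}{m(p)}\in H^1_\loc .
\]
The identity with $\zeta=1/m$, and its trace in $i,j$, read
\begin{equation}\label{Pi}
\partial_l\Pi_{ij}-\partial_j\Pi_{il}=\B^i_{jl},\qquad\dive\Pi=-\nabla a .
\end{equation}
The rows of $\Pi$ thus have curl and divergence in $L^2_\loc$, and so $\Pi\in H^1_\loc$.

On a ball compactly contained in $\Omega'$, write $\Pi=e\otimes e$ with $e\in H^1$ and $|e|=1$. Contract the first equation in \eqref{Pi} with $e_i$. Since $\Pi\B_{jl}=0$, we get $\partial_le_j=\partial_je_l$. Then $(e\cdot\nabla)e=0$, and the second equation becomes $\nabla a=-e\dive e$.

Since $\exp(a)\leq1+\Pb^{1/c_0}$, the field $V:=\exp(a)\,e$ belongs to $W^{1,1}$. By the relations just found, its curl and divergence vanish. Thus $V=\nabla\psi$ with $\psi$ harmonic, and $V\otimes V=\exp(2a)\Pi$ is real analytic in $\Omega'$.

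Near a point where $V\neq0$, the gradient of $|V|$ is parallel to $V$, so $|\nabla\psi|$ is a function of $\psi$. Hence $\psi$ is locally a harmonic function of a model function $r$ of some type $j$. Therefore
\[
\exp(2a)\,\Pi=c\,r^{-2j}\,\nabla r\otimes\nabla r,\qquad c>0,
\]
on an open set. By analyticity this holds on the connected set $\Omega'\setminus\Sigma$. The map $\Pb\mapsto a$ is an increasing homeomorphism of $(0,\infty)$ onto $\R$, and the proposition follows.
\end{proof}

\section{Global concentration and proof of Theorem \ref{thmblow}}\label{secglobal}

We now combine the two previous sections with the index bound.

\begin{step}
If $\Pb\not\equiv0$ and $r$ is given by Proposition \ref{rigid}, then $\nabla r\cdot\nu\in\{0,\pm1\}$ on $\partial\Omega\setminus\Sigma$.
\end{step}

\begin{proof}
Passing to the limit in \eqref{stress}, we have
\begin{equation}\label{limstress}
\int_{\overline\Omega}\dive X\,d\Big(\frac\mu2-\beta\Big)=\int_{\overline\Omega}DX:dM\qquad\text{for every tangential }X.
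\end{equation}
Near a point of $\partial\Omega\setminus(S\cup\Sigma)$, Propositions \ref{boundary} and \ref{rigid} show that these measures have densities which are continuous up to the boundary. Let $Y$ be a smooth field supported near that point, with $Y\cdot\nu\equiv0$. Take $X=\chi(d/\delta)Y$, where $\chi$ is a cutoff with $\chi(0)=1$, and let $\delta\to0$. We obtain
\[
\int_{\partial\Omega}\mu\,(\nabla r\cdot\nu)(\nabla r\cdot Y)\,d\mathcal H^{N-1}=0.
\]
Hence $\nabla r$ is either tangent or normal to $\partial\Omega$ at each such point. Continuity takes care of the points of $S$.
\end{proof}

\begin{step}
We have $\Pb\equiv0$.
\end{step}

\begin{proof}
Suppose not, and let $R:=\max_{\overline\Omega}r$. Every maximum point lies on $\partial\Omega\setminus\Sigma$, and $\nabla r$ is normal there. By Step 1 and continuity, $\nabla r$ is normal on a neighbourhood of that point in $\partial\Omega$. So $\partial\Omega$ coincides with the hypersurface $\{r=R\}$ near the point.

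It follows that $\{r=R\}\cap\partial\Omega$ is open and closed in the connected set $\{r=R\}$. Thus $\{r=R\}\subset\partial\Omega$. As $\Omega$ is bounded, this level set is a sphere and $j=N-1$. For small $\epsilon>0$, the shell $\{R-\epsilon<r<R\}$ is then contained in $\Omega'$.

Choose $k+1$ disjoint open concentric shells inside it. For each $n$, the index bound forces $v$ to be stable in at least one of them. So in one shell $U$ it is stable for infinitely many $n$. Apply \eqref{tang} with radial $\eta\in C_c^\infty(U)$. The right-hand side vanishes, whence $\B=0$ and $\nabla\Pb=0$ in $U$. This contradicts the strict monotonicity in Proposition \ref{rigid}.
\end{proof}

\begin{proof}[End of the proof of Theorem \ref{thmblow}]
By Step 2 and Proposition \ref{boundary}, the measures $M$ and $\beta$ are supported in $S$. For $x\in S$, take a tangential field $X$ that vanishes near the other points of $S$ and has $DX(x)=I$. If $x\in\partial\Omega$, a cutoff of the radial field in a flattening chart has this property. Then \eqref{limstress} gives $N(\frac\mu2-\beta)(\{x\})=\mu(\{x\})$. Summing over $S$,
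\[
\frac{J_n(u_n)}{E_n}\longrightarrow\Big(\frac\mu2-\beta\Big)(\overline\Omega)=\frac1N .\qedhere
\]
\end{proof}

\section{Min-max levels and the case of odd nonlinearities}\label{secex}

\begin{proof}[Proof of Theorem \ref{thmminmax}]
By \eqref{growth} and \eqref{AR}, $f(t)/t\to+\infty$ as $|t|\to\infty$. We may assume that $\theta\leq1$, that $t_0\geq1$, and that $f(t)/t\geq2$ and $F(t)\geq2$ for $|t|\geq t_0$.

Let $\lambda_n\to+\infty$ avoid the Dirichlet spectrum of $-\Delta$. Define $\hat f_n=f$ on $[-t_0,t_0]$ and
\[
\hat f_n(t):=t\min\{f(t)/t,\lambda_n\}\qquad\text{for }|t|>t_0 .
\]
For large $n$ this function is continuous, and it equals $\lambda_nt$ near infinity. For $|t|\geq t_0$ its primitive satisfies $2\leq\hat F_n\leq\min\{F,\lambda_nt^2\}$, so that $t\hat f_n\geq\theta\hat F_n$ there.

Choose $f_n\in C^\infty(\R)$ such that $f_n-\hat f_n$ has compact support and has norm at most $1/n$ in both $L^1$ and $L^\infty$. Then \eqref{unif} holds with $\theta/4$ in place of $\theta$. Moreover,
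\[
f_n\to f\ \text{ locally uniformly},\qquad|f_n|\leq|f|+1,\qquad F_n\leq F+1/n .
\]
Thus $J_n\to J$ uniformly on compact subsets of $H$, and $J_n\geq J-|\Omega|/n$ on $H$. Consequently $c(J_n)\to c(J)$, and $c(J_n)>\max_BJ_n\circ\gamma_0$ for large $n$.

The function $f_n(t)-\lambda_nt$ is bounded and $-\Delta-\lambda_n$ is invertible, so $J_n$ satisfies the Palais--Smale condition. Since $f_n'$ is bounded and Lipschitz, the other assumptions of Theorem A hold too. We obtain critical points $u_n$ of $J_n$, smooth up to the boundary, with $J_n(u_n)=c(J_n)$ and Morse index at most $k$.

By Theorem \ref{thmblow}, $(u_n)_n$ is bounded in $H$. Along a subsequence, $u_n\to u$ weakly and a.e. By \eqref{growth} and Vitali's theorem, $f_n(u_n)\to f(u)$ in $L^{q/(q-1)}$ and $F_n(u_n)\to F(u)$ in $L^1$. Hence $u_n\to u$ in $H$, $J'(u)=0$ and $J(u)=c(J)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmodd}]
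Suppose that $J$ has no critical value in $[a,\infty)$ for some $a>0$. By Theorem \ref{thmminmax}, every continuous map from the boundary of a finite-dimensional ball into $\{J<a\}$ extends to a continuous map from the ball into $\{J<a\}$.

Let $Y_j$ be the span of the first $j$ Dirichlet eigenfunctions, and fix $\rho$ with $\rho^2>2a$. The map $u\mapsto\int F(u)$ is weakly sequentially continuous. Hence there is $k$ such that
\begin{equation}\label{high}
J\geq a\qquad\text{on }\{u\in Y_{k-1}^\perp:\|u\|=\rho\}.
\end{equation}
By \eqref{growth}, there is $R>\rho$ with $J<0$ on $\{u\in Y_k:\|u\|=R\}$. Let $D_j$ be the closed ball of radius $R$ in $Y_j$.

We construct an odd continuous map $\gamma:D_k\to\{J<a\}$ that is the identity on $\partial D_k$. Start from $\gamma(0)=0$. Once $\gamma$ is defined on $D_{j-1}$, it is prescribed on the boundary of a half of $D_j$, which consists of $D_{j-1}$ and a hemisphere. Extend it to that half with values in $\{J<a\}$, and to the other half by oddness.

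The set $\mathcal O=\{y\in D_k:\|\gamma(y)\|<\rho\}$ is a bounded symmetric open neighbourhood of $0$ in $Y_k$. By the Borsuk--Ulam theorem, the projection of $\gamma$ on $Y_{k-1}$ vanishes at some $y\in\partial\mathcal O$. There $\|\gamma(y)\|=\rho$, which contradicts \eqref{high}.
\end{proof}

\appendix

\section{Proof of Lemma \ref{average}}

Throughout, $\chi\in C_c^\infty((0,\infty))$ is nonnegative. Where $P$ lies in the support of $\chi$, the function $w$ is bounded and $v\to0$ uniformly, by \eqref{small}.

\medskip
\emph{No mass at the origin.} For $\delta>0$, the Lipschitz field $\chi(P)\,v\min\{w,\delta\}\,\omega$ tends to zero uniformly. Its divergence equals
\[
\chi(P)\big(w\min\{w,\delta\}-vg(v)\mathbf 1_{\{w<\delta\}}\big)+o(1)\qquad\text{in }L^2_\loc(\Omega').
\]
On $\{w<\delta\}$ we have $vg(v)\geq\theta(P-\delta^2/2)-o(1)$, by \eqref{G}. So for $0\leq\varphi\in C_c^\infty(\Omega')$ and small $\delta$,
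\[
\limsup_n\int_{\{w<\delta\}}\varphi\chi(P)\leq C\delta .
\]
Letting $\delta\to0$, we get $\pi_x(\{0\})=0$ for a.e. $x$ with $\Pb(x)>0$.

\medskip
\emph{A limit for the nonlinearity.} For $|t|\leq t_0E_n^{-1/2}$ we have $G\leq C/E_n$, and $G$ is strictly monotone on the two remaining half-lines. Hence, for $p$ in a compact subset of $(0,\infty)$ and large $n$, the set $\{G<p\}$ is a bounded interval containing $0$. Call its length $\ell_n(p)$. By \eqref{G}, each endpoint $t$ satisfies $|dt/dp|=1/|g(t)|\leq2|t|/(\theta p)$. Therefore
\[
0\leq(\log\ell_n)'(p)\leq\frac2{\theta p}.
\]
Let $\epsilon_n:=\ell_n(1)$, which tends to zero. Let $\vartheta_n$ be the image under $G$ of the measure $dt/\epsilon_n$, so that $\vartheta_n([0,p))=\ell_n(p)/\ell_n(1)$. Along a subsequence, $\vartheta_n$ converges vaguely on $[0,\infty)$ to a measure $\vartheta$. This measure has a locally bounded density on $(0,\infty)$, and $\vartheta([0,p))>0$ for every $p>0$.

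\medskip
\emph{Averaging.} Let $\rho,\tilde\rho\in C_c^\infty((0,\infty))$, extended by zero. The functions
\[
R_n(p):=\frac1{\epsilon_n}\int_\R\rho(p-G(t))\,dt
\]
converge in $C^1_\loc$ to $R(p):=\int_{[0,p)}\rho(p-y)\,d\vartheta(y)$. Define $\tilde R_n$ and $\tilde R$ in the same way, and put
\[
Z(t,p):=\chi(p)\int_{-\infty}^t\Big[\tilde R_n(p)\,\rho(p-G(t'))-R_n(p)\,\tilde\rho(p-G(t'))\Big]\,dt' .
\]
Then $|Z|+|\partial_pZ|\leq C\epsilon_n$. For some small $\delta>0$ independent of $n$, the integrand vanishes outside the interval $\{G<p-\delta\}$, and its total integral is zero. So $Z(v,P)=0$ wherever $w^2\leq2\delta$.

The field $Z(v,P)\omega$ is therefore $C^1$ and tends to zero uniformly. Its divergence is $w\,\partial_tZ(v,P)+O(\epsilon_n\A)$. Passing to the limit, for a.e. $x$ with $p:=\Pb(x)>0$ we find
\[
\tilde R(p)\int_{\R^N}|\xi|\,\rho\big(\tfrac{|\xi|^2}2\big)\,d\pi_x=R(p)\int_{\R^N}|\xi|\,\tilde\rho\big(\tfrac{|\xi|^2}2\big)\,d\pi_x .
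\]
Let $\rho,\tilde\rho$ run through a countable dense family, and choose $\tilde\rho$ with $\tilde R(p)>0$. We obtain a number $c(x)$ such that
\[
\int_{\{\xi\neq0\}}|\xi|\,\rho\big(\tfrac{|\xi|^2}2\big)\,d\pi_x=c(x)\int_{[0,p)}\rho(p-y)\,d\vartheta(y).
\]
This is an equality of Radon measures on $(0,\infty)$, so it holds for every Borel $\rho\geq0$.

Take $\rho(y)=(2y)^{\pm1/2}$ and use $\pi_x(\{0\})=0$. This gives $\mu(x)=c(x)I_+(p)$ and $1=c(x)I_-(p)$, where
\[
I_\pm(p):=\int_{[0,p)}\big(2(p-y)\big)^{\pm1/2}\,d\vartheta(y).
\]
By the properties of $\vartheta$, both functions are positive and continuous on $(0,\infty)$. Hence $\mu=(I_+/I_-)(\Pb)$ a.e. on $\{\Pb>0\}$. In view of \eqref{limits}, the function
\[
m(p):=\min\big\{2p,\ \max\{c_0p,\ I_+(p)/I_-(p)\}\big\}
\]
has the required properties. \qed

\end{document}
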